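# A short proof that Out(F_r) fixes a point in the entropy completion of outer space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aougab, Clay and Rieck proved that for $r\ge4$ the marked roses form a bounded subset of outer space with the entropy metric, and that $\mathrm{Out}(F_r)$ fixes a point of the completion. We derive this from one explicit inequality for a rose with one petal placed on a stick. The proof is elementary, covers the remaining case $r=3$, and gives a bound independent of $r$. A short supplement shows that the whole of outer space has finite diameter.

## 1. Introduction

Let $X$ be the Culler–Vogtmann outer space [CV] of marked metric graphs of rank $r$, normalised to have entropy one. Let $d$ be its entropy metric and $\widehat X$ its completion. Metrics of this kind were introduced for a single graph by Pollicott–Sharp [PS] and Kao [K], and on all of outer space by Aougab–Clay–Rieck [ACR].

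**Previous results.** The main theorem of [ACR, Theorem 1.3] states that, for $r\ge4$, the set of all marked roses in $X$ is bounded and $\mathrm{Out}(F_r)$ fixes a point of $\widehat X$. We know of no proof other than the original one. The authors asked whether there is a bounded invariant subcomplex when $r=3$, and whether $X$ itself is bounded when $r\ge4$ [ACR, Questions 1.4 and 1.5]. Aougab, Clay and Hamed restated the second question as a conjecture, and proved a lower bound on the entropy of subgraphs as a step towards it [ACH, Theorem 1.2 and Conjecture 1.3].

**What is new.** We give a short proof of the following statement, which contains the theorem of [ACR].

> **Theorem A.** Let $r\ge3$. There is a point $\xi\in\widehat X$, fixed by $\mathrm{Out}(F_r)$, such that $d(x,\xi)<7$ for every marked rose $x\in X$.

The case $r=3$ and the uniform constant are new. The range of $r$ is sharp: for $r=2$ the space $X$ is complete [ACR, Theorem 1.1] and point stabilisers are finite.

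The proof of Theorem A occupies Sections 2–4. Section 5, which is not needed for it, extends the method to prove the conjecture.

> **Theorem B.** For $r\ge3$, the diameter of $(X,d)$ is less than $6r^2+100$.

**Comparison with the original proof.** The argument of [ACR] expands a determinant over a cycle complex (§4), identifies the completion of the moduli space of the rose (§§7, 9), estimates the cross-sections of its cusps (§9), and extends the metric to a singular model space for graphs with a separating edge (§10). These are then assembled in §§11–12.

We replace these steps by Lemma 2, which is proved by differentiating explicit functions of one variable. We need no determinants, no lower bounds on distance and no description of any completion. The main change is at the far end of the separating edge: we put a single very short loop there, where [ACR] put a second subgraph of entropy one. This is also why rank three suffices.

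Three ideas are taken from [ACR]: computing the metric from a defining function, using a separating edge as a shortcut, and finishing with Nielsen moves. None of their results is used. Beyond the standard facts that enter the definition of $d$, we quote only Nielsen's theorem [N]: $\mathrm{Aut}(F_r)$ is generated by the permutations and inversions of a basis $x_1,\dots,x_r$, together with any one move $x_i\mapsto x_ix_j$, $i\neq j$.

## 2. The entropy metric

Let $G$ be a finite connected graph of rank at least two, with positive edge lengths $\ell$. Its *entropy* $h(\ell)$ is the exponential growth rate of the number of cyclically reduced circuits of length at most $T$. Equivalently, it is the critical exponent of the series $\sum_\gamma e^{-\beta\ell(\gamma)}$, taken over the reduced loops at a base point. The function $h$ is positive, analytic, convex and homogeneous of degree $-1$, and it is continuous under collapsing forests [KN, M].

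The speed of a smooth path in $\{h=1\}$ is defined by
$$\|\dot\ell\|^2=\operatorname{Hess}h(\dot\ell,\dot\ell).$$
A piecewise smooth path in $X$ is measured by cutting it into finitely many pieces, each lying, apart from its endpoints, in the hypersurface $\{h=1\}$ of one marked graph. The distance $d$ is the infimum of such lengths. The group $\mathrm{Out}(F_r)$ changes only the markings, so it acts by isometries on $X$ and on $\widehat X$.

For a function $f$ of the edge lengths and a given path, write
$$D^2f=\operatorname{Hess}f(\dot\ell,\dot\ell),\qquad Ef=-\langle\nabla f,\ell\rangle .$$
Hessians and gradients are always taken in edge-length coordinates. Homogeneity gives $Eh=h$. Differentiating $h=1$ twice gives
$$\|\dot\ell\|^2=-\langle\nabla h,\ddot\ell\rangle. \tag{1}$$

Suppose $F$ is smooth, $EF>0$, and $h=1$ on the hypersurface $\{F=1\}$. Then $\nabla F$ is parallel to $\nabla h$ there, and pairing with $\ell$ shows that $\nabla F=(EF)\nabla h$. Along a path in $\{F=1\}$ we have $D^2F=-\langle\nabla F,\ddot\ell\rangle$. Hence
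$$\|\dot\ell\|^2=\frac{D^2F}{EF}. \tag{2}$$

## 3. Three lemmas

### Weights

For a based metric graph $K$ of positive rank, put
$$Z(K)=\sum_{\gamma\ne1}e^{-\ell(\gamma)},\qquad p(K)=\frac{Z(K)}{1+Z(K)}\in(0,1],$$
where $\gamma$ runs over the nontrivial reduced loops at the base point. We call $p(K)$ the *weight* of $K$.

A *lollipop* is a loop of length $b>0$ joined to the base point by a *stick* of length $s\ge0$. Summing a geometric series gives
$$Z=e^{y-2s},\qquad\text{where } y=y(b)=\log\frac{2}{e^b-1}. \tag{3}$$
In particular a *petal* ($s=0$) of length $a$ has weight $2/(e^a+1)$.

The next lemma is the usual growth computation for a free product. For roses it appears in [BM], where it is deduced from [L].

**Lemma 1.** *A wedge $K_1\vee\dots\vee K_m$, with $m\ge2$, has entropy one if and only if $\sum_i p(K_i)=1$.*

*Proof.* Write $Z_i=Z(K_i)$ and $p_i=p(K_i)$. Suppose $\sum p_i=1$; then all $Z_i$ are finite. The loops with $k$ syllables in the free product contribute $S_k=\mathbf 1^{T}M^{k-1}(Z_i)_i$ to $\sum_\gamma e^{-\ell(\gamma)}$, where $M_{ij}=Z_i$ for $j\ne i$ and $M_{ii}=0$.

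Since $Z_i(1-p_i)=p_i$, the nonnegative matrix $M$ fixes the positive vector $(p_i)_i$. So $S_k$ lies between two positive constants, and $\sum S_k$ diverges. Multiplying all lengths by $\beta>1$ multiplies each $Z_i$ by at most some $\theta<1$. It therefore multiplies $S_k$ by at most $\theta^k$, and the series converges. Thus $h=1$.

Conversely, suppose $h=1$, and multiply all lengths by $\beta$. As $\beta$ runs from $0$ to $\infty$, each weight falls continuously from $1$ to $0$. (For lollipops, the only case needed for Theorem A, this is clear from (3). Continuity in general is checked in Section 5.) For some $\beta$ the weights sum to $1$. The rescaled graph then has entropy one, which forces $\beta=1$. ∎

### The main inequality

Consider a wedge of $n\ge2$ petals and one lollipop, with entropy one. Let the lollipop have weight $t$, and parameters $b,s,y$ as in (3). By Lemma 1 the petals have weights $p_i=(1-t)q_i$, where $q$ is a positive probability vector. These graphs are therefore parametrised by the triples $(q,t,y)$ with $0<t<1$, $y\in\mathbb R$ and
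$$2s=y+\log\frac{1-t}{t}\ \ge\ 0. \tag{4}$$
We write $z(q,t,y)$ for the corresponding graph. It is a rose when $s=0$. Condition (4) is preserved when we change $q$, decrease $t$ or increase $y$.

Let $H(q)=-\sum_i q_i\log q_i$. This is positive because $n\ge2$.

**Lemma 2.** *Along a smooth path $z(q,t,y)$ on which either $s>0$ or $s\equiv0$,*
$$\|\dot z\|^2\ \le\ \frac{\displaystyle\sum_i\frac{\dot q_i^{\,2}}{q_i}+\frac{\dot t^{\,2}}{t(1-t)}+t\,\dot y^{\,2}}{H(q)+t(1+2s)}. \tag{5}$$

*Proof.* We apply (2) to $F=t+\sum p_i$, viewed as a function of the edge lengths.

The weight $p(a)=2/(e^a+1)$ of a petal satisfies $p'=-p(1-p/2)$ and $p''=-(1-p)p'$. Hence
$$D^2p=\frac{1-p}{1-p/2}\cdot\frac{\dot p^2}{p}\le\frac{\dot p^2}{p},\qquad
Ep=p\Bigl(1-\frac p2\Bigr)\log\frac{2-p}{p}\ge p\log\frac1p. \tag{6}$$
The last inequality rearranges to $(2-p)\log(2-p)+p\log p\ge0$, which holds by convexity of $x\log x$.

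For the lollipop, $\log\frac{t}{1-t}=y-2s$, so the chain rule gives
$$D^2t=\frac{1-2t}{t(1-t)}\,\dot t^{\,2}+t(1-t)D^2y,\qquad Et=t(1-t)(2s+Ey). \tag{7}$$
Here $Ey\ge0$, since $y$ decreases as lengths increase.

From $p_i=(1-t)q_i$ and $\sum\dot q_i=0$ we get
$$\sum_i\frac{\dot p_i^2}{p_i}=(1-t)\sum_i\frac{\dot q_i^2}{q_i}+\frac{\dot t^{\,2}}{1-t},\qquad
\sum_ip_i\log\frac1{p_i}=(1-t)\Bigl(H(q)+\log\frac1{1-t}\Bigr).$$
Adding the contributions and using $\log\frac1{1-t}\ge t$, we obtain
$$\frac{D^2F}{1-t}\le\sum_i\frac{\dot q_i^2}{q_i}+\frac{\dot t^{\,2}}{t(1-t)}+t\,D^2y,\qquad
\frac{EF}{1-t}\ge H(q)+t(1+2s).$$
Finally $y''(b)=e^{-b}y'(b)^2$, so $D^2y\le\dot y^2$. ∎

### Sliding an edge

**Lemma 3.** *In a graph $x\in X$, slide one end of an edge of length $L$ across a different edge, of length $a$, and rescale to entropy one. The resulting point is within distance $\sqrt{2a/L}$ of $x$.*

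*Proof.* At time $u\in(0,a)$ the moving end sits at a trivalent vertex, which cuts the other edge into parts of lengths $u$ and $a-u$. Before rescaling, the length vector $\ell_u$ is thus affine in $u$.

Suppose a circuit $\gamma$ crosses the moving edge $N$ times. Its numbers of crossings of the two parts differ by at most $N$, so
$$\Bigl|\frac{d}{du}\ell_u(\gamma)\Bigr|\le N\le\frac{\ell_u(\gamma)}{L}.$$
Between times $u$ and $u'$, all circuit lengths therefore change by a factor of at most $e^{|u-u'|/L}$, and so does the entropy. Thus $\varphi(u)=\log h(\ell_u)$ satisfies $|\dot\varphi|\le1/L$.

The rescaled path $m=e^{\varphi}\ell_u$ satisfies $\ddot m=(\ddot\varphi-\dot\varphi^2)m+2\dot\varphi\,\dot m$. Along it, $\langle\nabla h,m\rangle=-1$ and $\langle\nabla h,\dot m\rangle=0$. So (1) gives $\|\dot m\|^2=\ddot\varphi-\dot\varphi^2\le\ddot\varphi$. By Cauchy–Schwarz,
$$\Bigl(\int_0^a\|\dot m\|\,du\Bigr)^2\le a\int_0^a\ddot\varphi\,du\le\frac{2a}{L}.\qquad∎$$

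## 4. Proof of Theorem A

We use two elementary estimates. First,
$$\int_0^t\frac{d\tau}{\sqrt{\tau(1-\tau)}}=2\arcsin\sqrt t\le\pi\sqrt t. \tag{8}$$
Second, along a segment $q(\tau)=(1-\tau)q+\tau q'$ of positive probability vectors,
$$\sum_i\frac{\dot q_i(\tau)^2}{q_i(\tau)}\le\sum_i\frac{q_i^2+q_i'^2}{(1-\tau)q_i+\tau q_i'}\le\sum_i\Bigl(\frac{q_i}{1-\tau}+\frac{q_i'}{\tau}\Bigr)=\frac1{\tau(1-\tau)}. \tag{9}$$

Call a rose *standard* if it has the identity marking. Fix $k\in\{1,\dots,r\}$ and place the $k$th petal on a stick. This gives a family $z(q,t,y)$ in $X$, with $n=r-1$, which contains all standard roses of entropy one.

### Step 1. The family has a single limit as $t\to0$

Fix $q$ and $y$, and decrease $t$ to $0$. By (5) and (8) this path has length at most $\pi\sqrt{t/H(q)}$. So it converges to a point $\xi(q,y)\in\widehat X$.

Given $y$ and $y'$, for small $t$ we may move from $y$ to $y'$ with $q$ and $t$ fixed. By (5) this path has length at most $|y-y'|\sqrt{t/H(q)}$, which tends to $0$ with $t$. Hence $\xi(q,y)=\xi(q)$ does not depend on $y$.

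Given $q$ and $q'$, fix $y>0$. Join $\xi(q)$ to $\xi(q')$ by raising $t$ from $0$ to $\frac12$, moving $q$ linearly to $q'$, and lowering $t$ to $0$ again. By (4) we have $2s\ge y$ throughout. So (5), (8) and (9) give
$$d\bigl(\xi(q),\xi(q')\bigr)\le\frac{\pi}{\sqrt{y/2}}+2\int_0^{1/2}\frac{dt}{\sqrt{t(1-t)(H_0+ty)}},$$
where $H_0=\min\{H(q),H(q')\}>0$. As $y\to\infty$, the right side tends to $0$ by dominated convergence.

Thus all the points $\xi(q,y)$ equal one point $\xi_k$, and
$$d\bigl(z(q,t,y),\xi_k\bigr)\le\pi\sqrt{t/H(q)}. \tag{10}$$

### Step 2. Every standard rose is at distance less than 7 from $\xi_k$

Let $c=(\frac1n,\dots,\frac1n)$. Starting at $z(q,t,y)$, keep $t$ and $y$ fixed and move $q$ linearly to
$$q^*=(1-t)q+tc .$$
The denominator of (5) is at least $t$. By (9) and (8), this path has length at most $\pi\sqrt t/\sqrt t=\pi$.

Since $H$ is concave, $H(q^*)\ge tH(c)\ge t\log2$. Applying (10) at $z(q^*,t,y)$ gives
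$$d\bigl(z(q,t,y),\xi_k\bigr)\le\pi+\frac{\pi}{\sqrt{\log2}}<7 .$$

### Step 3. The points $\xi_1,\dots,\xi_r$ coincide

For $j\ne k$ and $0<\varepsilon<\frac12$, let $R^{jk}_\varepsilon$ be the standard rose in which petals $j$ and $k$ have weight $\varepsilon$ and the others have weight $(1-2\varepsilon)/(r-2)$.

In the $k$th family, this rose has $t=\varepsilon$, and one coordinate of $q$ equals $\varepsilon/(1-\varepsilon)$. Hence $H(q)\ge\varepsilon\log\frac{1-\varepsilon}{\varepsilon}$, and (10) shows that $R^{jk}_\varepsilon\to\xi_k$ as $\varepsilon\to0$. By symmetry, $R^{jk}_\varepsilon\to\xi_j$ as well. So all the $\xi_k$ equal one point $\xi$.

### Step 4. The point $\xi$ is fixed

Permutations and inversions of the basis permute the roses $R^{jk}_\varepsilon$, so they fix $\xi$.

Let $\nu$ be the Nielsen move $x_1\mapsto x_1x_3$. The rose $R^{12}_\varepsilon\cdot\nu$ is obtained from $R^{12}_\varepsilon$ by sliding one end of petal $1$ around petal $3$. As $\varepsilon\to0$, the length of petal $1$ tends to infinity, while that of petal $3$ stays bounded. By Lemma 3,
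$$d\bigl(R^{12}_\varepsilon,\,R^{12}_\varepsilon\cdot\nu\bigr)\to0 .$$
Hence $\xi\cdot\nu=\xi$. By Nielsen's theorem, $\mathrm{Out}(F_r)$ fixes $\xi$.

Every marked rose is a translate of a standard one. By Step 2, it is therefore at distance less than $7$ from $\xi$. This proves Theorem A. ∎

## 5. Supplement: proof of Theorem B

We now allow vertices of valence one or two. Such a graph represents the point of $X$ obtained by pruning its hanging trees and erasing its bivalent vertices. This operation is linear on edge lengths and preserves $h$, so speeds may be computed before performing it.

**Regularity of $Z$.** Let $K$ be a based graph of positive rank, and allow arbitrary real edge lengths. Index a matrix $A$ by the oriented edges that occur in reduced based loops. Put $A(f,f')=e^{-\ell(f')}$ if $ff'$ is a reduced path, and $A(f,f')=0$ otherwise.

The reduced paths from $f$ to $f'$ extend to reduced based loops by adding a fixed prefix and suffix. So $Z<\infty$ implies that $\sum A^j$ converges, that is, that $A$ has spectral radius less than $1$. Conversely, in that case
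$$Z=\sum_{f,f'}e^{-\ell(f)}(I-A)^{-1}(f,f'),$$
summed over edges $f$ leaving and $f'$ entering the base point.

Thus the set where $Z$ is finite is open, and $Z$ is smooth on it. As a sum of exponentials of linear functions, $Z$ is also convex and lower semicontinuous. In particular the weight is continuous, as used in Lemma 1.

**Two extensions of Lemma 2.**

(i) *The loop at the end of the stick may be replaced by any based graph $K$ with $0<Z(K)<\infty$.* Put $y=\log Z(K)$. Then (4), (7) and $Ey\ge0$ still hold. So (5) holds with $D^2y$ in place of $\dot y^2$.

(ii) *Any petal may be replaced by a lollipop whose loop length $a$ is constant along the path.* It suffices to check the two inequalities in (6) for its weight $p$. By (7) and (4),
$$D^2p=\frac{1-2p}{1-p}\cdot\frac{\dot p^2}{p}\le\frac{\dot p^2}p,\qquad
Ep=p(1-p)\Bigl(y(a)-ay'(a)+\log\frac{1-p}{p}\Bigr).$$
Since $y''>0$, the function $y(a)-ay'(a)$ is decreasing. Among lollipops of weight $p$, the value of $Ep$ is therefore smallest for the one with the longest loop. That one is the petal, for which (6) holds.

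**Lemma 4.** *Let $x=L_1\vee\dots\vee L_n\vee K\in X$, where $n\ge2$, the $L_i$ are lollipops and $K$ has positive rank. Then $x$ is within distance $14$ of a point $x'=L_1\vee\dots\vee L_n\vee K'\in X$ in which $K'$ is a rose.*

*Proof.* By Lemma 1, $Z(K)<\infty$. Collapse a maximal tree of $K$ and rescale, to obtain a rose $K'$ with $Z(K')=Z(K)$. Then $x'$ has entropy one, again by Lemma 1. Let $K_u$, for $0\le u\le1$, interpolate the edge lengths linearly from $K$ to $K'$. By convexity $Z(K_u)\le Z(K)$, so $y=\log Z(K_u)$ is smooth on $[0,1]$.

Include each $L_i$ in a continuous family $L_i(p)$, for $0<p<1$, parametrised by weight. If $p$ is at most the weight of the loop of $L_i$ alone, keep that loop and adjust the stick. For larger $p$, take the petal of weight $p$.

For $0<t\le p(K_u)$, let $z(q,t,K_u)$ be the wedge of the lollipops $L_i((1-t)q_i)$ with $K_u$ placed on a stick, whose length is chosen to give that summand weight $t$. Then $x=z(q,t,K)$ and $x'=z(q,t,K')$ for the same $q$ and $t$.

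From each of $x$ and $x'$, follow the path of Step 2: move $q$ to $q^*$, then lower $t$ to a small value $\tau$. On each leg every weight is monotone, so each $L_i(p)$ changes type at most once. By (i) and (ii) the estimates of Step 2 apply, and each of the two paths has length less than $7$.

Join their endpoints by the path $u\mapsto z(q^*,\tau,K_u)$, which is defined for small $\tau$. By (i), its squared speed is at most $\tau D^2y/H(q^*)$, so its length is $O(\sqrt\tau)$. Letting $\tau\to0$ gives $d(x,x')\le14$. ∎

*Proof of Theorem B.* Represent $x\in X$ by a graph with all valences at least three, and choose a spanning tree $T$ of least total length. It has at most $2r-3$ edges. By minimality, each of the $r$ remaining edges is at least as long as every edge on the path in $T$ between its endpoints.

Slide one end of each remaining edge along that path, turning the edge into a loop. Rescaling preserves ratios of lengths, so by Lemma 3 each slide across one edge moves the point by at most $\sqrt2$. After a total distance of at most $\sqrt2\,r(2r-3)$, we reach a tree with $r$ loops attached. Prune its hanging trees.

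Choose a root. Let $v$ be a vertex farthest from the root such that at least two loops are attached at or beyond $v$. Each branch beyond $v$ contains exactly one loop and has no hanging trees, so it is a lollipop. Counting loops at $v$ as lollipops too, we can write the graph as $L_1\vee L_2\vee K$, wedged at $v$, where $L_1,L_2$ are lollipops and $K$ has rank $r-2\ge1$.

Apply Lemma 4 to replace $K$ by a rose. The graph is now a wedge of $r$ lollipops. Apply Lemma 4 twice more, with $L_1$ and then $L_2$ in the role of $K$. The result is a marked rose, so Theorem A gives
$$d(x,\xi)\le\sqrt2\,r(2r-3)+3\cdot14+7<3r^2+49 .$$
Hence the diameter of $X$ is less than $6r^2+100$. ∎

## References

[ACH] T. Aougab, M. Clay, T. Hamed, *Subgraph entropy*, arXiv:2506.18838.

[ACR] T. Aougab, M. Clay, Y. Rieck, *Thermodynamic metrics on outer space*, Ergodic Theory Dynam. Systems 43 (2023), 729–793. Numbering follows arXiv:2009.13314.

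[BM] F. Balacheff, L. Merlin, *A curvature-free Log(2k−1) theorem*, arXiv:1909.06124.

[CV] M. Culler, K. Vogtmann, *Moduli of graphs and automorphisms of free groups*, Invent. Math. 84 (1986), 91–119.

[K] L.-Y. Kao, *Pressure type metrics on spaces of metric graphs*, Geom. Dedicata 187 (2017), 151–177.

[KN] I. Kapovich, T. Nagnibeda, *The Patterson–Sullivan embedding and minimal volume entropy for outer space*, Geom. Funct. Anal. 17 (2007), 1201–1236.

[L] S. Lim, *Minimal volume entropy for graphs*, Trans. Amer. Math. Soc. 360 (2008), 5089–5100.

[M] C. T. McMullen, *Entropy and the clique polynomial*, J. Topol. 8 (2015), 184–212.

[N] J. Nielsen, *Die Isomorphismengruppe der freien Gruppen*, Math. Ann. 91 (1924), 169–209.

[PS] M. Pollicott, R. Sharp, *A Weil–Petersson type metric on spaces of metric graphs*, Geom. Dedicata 172 (2014), 229–244.
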